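\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{proposition}{Proposition}
\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\itshape #1.} }{\hfill$\blacksquare$\par\smallskip}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Rv}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\title{Interference Networks with Isotropic Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
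The capacity region of the Gaussian interference channel with $K+1$ transmitter-receiver pairs is determined for codebooks whose structure is arbitrary but whose orientations in signal space are independent and uniform. It is achieved by superposing $K+1$ Gaussian point-to-point codes at each transmitter. Outside it, the probability of correct decoding decays exponentially. Earlier converses of this kind required codewords with i.i.d.\ symbols, or codes assumed to achieve multiple access capacity. Independently rotated codes that achieve only point-to-point capacity are shown to have the same region as Gaussian point-to-point codes, for every $K$. For two pairs, common time slots, power control and arbitrary coding across slots can be allowed, and the capacity region is then the Gaussian Han--Kobayashi region. The main tool is an exact formula for the information carried by a sum of independently rotated signals.
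\end{abstract}
\begin{IEEEkeywords}
Network information theory, interference, superposition coding, Han--Kobayashi region, strong converse, random rotations.
\end{IEEEkeywords}

\section{Introduction}
Transmitters that share a wireless channel seldom design their codebooks together. Baccelli, El Gamal and Tse~\cite{BET} found the best rates available when each of them uses a Gaussian point-to-point (G-ptp) code; see also Motahari and Khandani~\cite{MK}. In the resulting region $\C$, each receiver decodes some of the messages jointly and treats the others as noise. Bandemer, El Gamal and Kim~\cite{BEK} extended this to general memoryless networks and to i.i.d.\ ensembles with superposition and time sharing. Beyond such ensembles, it is shown in~\cite{BET} that $\C$ remains an outer bound for codes that achieve the capacity of the multiple access channels (MACs) involved. With three or more pairs, achieving point-to-point capacity is not enough, because lattice codes can be aligned~\cite{BPT}.

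These results restrict the structure of the codebooks. Here we let each transmitter use any codebook, and deny the transmitters only the ability to orient their codebooks relative to one another. We call such codes \emph{isotropic}. Our main result is their capacity region for any number of pairs, with an exponential strong converse. It shows that no isotropic code outperforms a sum of $K+1$ G-ptp codes. We then show that arbitrary point-to-point-capacity-achieving codes, rotated independently, have exactly the region $\C$. Finally we allow time sharing and power control, a direction proposed in~\cite{BET}. For two pairs the answer is the Han--Kobayashi region~\cite{HK} with Gaussian inputs. It was known that a better decoder cannot enlarge that region~\cite{BEK}; we show that better codebooks cannot either, provided they are isotropic in each slot. Unlike~\cite{BEK}, we treat only Gaussian channels.

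The link between superposition codes and the minimum mean square error (MMSE) of a single arbitrary code is due to Bustin and Shamai~\cite{BS}. To handle a network we must also know how several codes add, which is the content of Lemma~\ref{lem:add}. Formulas for such rotated models have been derived by the replica method and related heuristics~\cite{VKC,Reeves,Cakmak}. For linear estimation with an i.i.d.\ prior, they have been proved for special matrix ensembles~\cite{BMMK} and at high temperature~\cite{LFSW}. Our formula needs neither a product prior nor a restriction on the signal-to-noise ratio (SNR). Its proof follows the Hamilton--Jacobi approach of Mourrat~\cite{Mourrat}, and in particular the idea of Chen, Mourrat and Xia~\cite{CMX} that convexity can single out the right solution of an equation known only almost everywhere. Our equation is different, and we also use the monotonicity of the MMSE matrix.

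\section{Capacity Region with Isotropic Codes}\label{sec:main}
Receiver $j\in[0:K]$ observes
\[
Y_j=\sum_{l=0}^K g_{jl}X_l+Z_j ,
\]
where the gains are complex and $Z_j\sim\CN(0,1)$. It wants the message $M_j$, which is uniform on $\lceil e^{nR_j}\rceil$ values. The power constraint is $Q$, and $P_{jl}=|g_{jl}|^2Q$. Logarithms are natural and $C(x)=\log(1+x)$.

A sequence of events is \emph{negligible} if its probability is eventually at most $e^{-cn}$ for some $c>0$. It is \emph{large} if its probability is $e^{-o(n)}$. Negligible events stay negligible after conditioning on large ones. We say that $W_n\to w$ \emph{exponentially} if $\{|W_n-w|>\delta\}$ is negligible for every $\delta>0$.

An \emph{isotropic code} consists of independent random codebooks $\cB_l=(x_l(m))_m$ in $\mathbb C^n$ such that $(Ux_l(m))_m$ has the same law as $\cB_l$ for every unitary $U$. We require $\{\|x_l(M_l)\|^2>n(Q+\delta)\}$ to be negligible for every $\delta>0$. The receivers know all codebooks. Let $p_n$ be the probability, averaged over the codebooks, that some receiver errs. The \emph{capacity region with isotropic codes} is the closure of the set of rate tuples $\Rv$ for which $p_n\to0$ is possible.

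\noindent\emph{Remarks:}
\begin{enumerate}
\item G-ptp codes, whose symbols are all i.i.d.\ $\CN(0,\sigma^2)$, are isotropic, and so are their sums.
\item Any deterministic codebooks that meet the power constraint become isotropic when multiplied by independent Haar unitary matrices. This does not change their performance on a point-to-point Gaussian channel.
\end{enumerate}

Split each transmitter $l$ into \emph{layers}, with rates that sum to $R_l$ and power fractions that sum to $1$. For a set $\cT$ of layers, let $R(\cT)$ be their total rate and $P_j(\cT)$ their total power at receiver $j$. Receiver $j$ is \emph{satisfied} if some set $\cS$ of layers contains all those of transmitter $j$ and obeys
\begin{equation}\label{eq:mac}
R(\cT)\le C\left(\frac{P_j(\cT)}{1+P_j(\cS^c)}\right)\quad\text{for every }\cT\subseteq\cS .
\end{equation}
The region $\C$ of~\cite{BET} is the set of $\Rv$ for which all receivers are satisfied with one layer per transmitter. Let $\C^*$ be the set of $\Rv$ for which they are all satisfied under some split into $K+1$ layers per transmitter. Both sets are compact.

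\begin{theorem}\label{thm:main}
The capacity region of the Gaussian interference channel with $K+1$ pairs and isotropic codes is $\C^*$. If $\Rv\notin\C^*$, then $1-p_n$ decays exponentially for every sequence of isotropic codes and decoders.
\end{theorem}

We first introduce the quantity through which a code enters the converse. In the proofs we absorb $Q$ into the gains and take $Q=1$, except where $Q$ is displayed. Limits may be taken along subsequences.

\subsection{Information Profiles}
For use in Section~\ref{sec:slots}, divide the block into $L$ slots of lengths $n_i$, with $n_i/n\to\tau_i>0$. Until that section the reader may take $L=1$.

Let $k\in\{1,2\}$. Let $X=(X_1,\dots,X_k)$ be vectors in $\mathbb C^n$ with $\|X_l\|^2\le cn$ for a constant $c$, and let $V$ be side information. The joint law of $(X,V)$ is arbitrary. Write $X_{li}$ for the part of $X_l$ in slot $i$. Let $U=(U_{li})$ be Haar unitaries, and let $Z_i$ be $n_i\times k$ matrices with i.i.d.\ $\CN(0,1)$ entries, all independent of each other and of $(X,V)$. For positive semidefinite Hermitian $k\times k$ matrices $S=(S_i)$, put
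\[
A_i=[U_{1i}X_{1i},\dots,U_{ki}X_{ki}],\qquad B_i=S_i^{1/2},\qquad Y_i=A_iB_i+Z_i .
\]
The normalized information density is
\begin{equation}\label{eq:psi}
\psi_n(S)=\frac1n\log\frac{p(Y|X,U)}{p(Y|V,U)}=-\frac1n\log\int e^{H}P(dx|V),\qquad
H=\sum_i\big(\|Z_i\|^2-\|Z_i-\Delta_iB_i\|^2\big).
\end{equation}
Here $\Delta_i=A_i(x)-A_i(X)$, and matrix norms are Frobenius norms. We say that $(X,V)$ has \emph{profile} $F$ if $\psi_n(S)\to F(S)$ exponentially for every $S$. When $k=1$ the rotations play no role and $S$ is a vector $s$ of SNRs. We then call $(X,V)$ a \emph{signal} and write $f$ for $F$.

By~\eqref{eq:psi}, for bounded $B$ the function $\psi_n$ is Lipschitz in $Z$ with constant $O(n^{-1/2})$, and in $(B,U)$ with constant $O(1+\|Z\|/\sqrt n)$. These constants depend neither on $(X,V)$ nor on its law. Also $\psi_n(0)=0$. So if there is a profile, $F_n=\EE\psi_n=\frac1nI(X;Y|V,U)$ converges to it locally uniformly. Put $\varphi_n=\EE[\psi_n|X,V]$. The next lemma shows that conditioning always produces a profile.

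\begin{lemma}\label{lem:cond}
(a) Let $\cE$ be large, with $(X,V,1_\cE)$ independent of $(U,Z)$. Given $\cE$, the information density computed from the conditioned law differs from $\psi_n(S)$ by a term that tends to $0$ exponentially. In particular, such conditioning preserves profiles.

(b) If moreover $\varphi_n(S)\to F(S)$ uniformly on $\cE$ for each $S$, the conditioned law has profile $F$.

(c) For every large $\cG$ there are a subsequence and events $\cE$, determined by $(X,V)$, such that $\cE\cap\cG$ is large, (b) applies for some $F$, and the powers $\|X_{li}\|^2/n_i$ converge to constants uniformly on $\cE$.
\end{lemma}
\begin{pf}
For any random element $W$,
\begin{equation}\label{eq:cond}
P\{P(\cE|W)\le e^{-n\delta}\mid\cE\}\le e^{-n\delta}/P(\cE).
\end{equation}
The difference in (a) is $\frac1n\log[P(\cE|V)/P(\cE|Y,V,U)]$, so (a) follows.

A $1$-Lipschitz function of independent Haar unitaries of sizes at least $N$ deviates from its mean by $\delta$ with probability at most $2e^{-c_0N\delta^2}$, where $c_0>0$ is universal~\cite{Meckes}. Apply this to $\EE_Z\psi_n$, and apply Gaussian concentration in $Z$. Then $\psi_n(S)-\varphi_n(S)\to0$ exponentially, which gives (b).

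By the Arzel\`a--Ascoli theorem, $\varphi_n$ and the powers take values in a fixed compact metric space, with locally uniform convergence for $\varphi_n$. Cover it by at most $n$ balls of radius $\eps_n\to0$. Let $\cE$ be the event of falling in the ball that carries the most probability of $\cG$. Passing to a subsequence along which the centers converge proves (c).
\end{pf}

We use the following I-MMSE relations~\cite{PV,PP,RPD}. Suppose a bounded real vector $W$ is observed as $\Lambda^{1/2}W$ plus standard Gaussian noise. Let $\Sigma$ be its covariance given this observation and any side information. Along a line of matrices $\Lambda$ with direction $\dot\Lambda$, the conditional mutual information has derivatives
\begin{equation}\label{eq:immse}
I'=\tfrac12\EE\tr(\Sigma\dot\Lambda),\qquad I''=-\tfrac12\EE\tr(\Sigma\dot\Lambda\Sigma\dot\Lambda)\le0 .
\end{equation}
The first relation needs only finite second moments. Our complex model is such a real model, with $\Lambda$ linear in $S$; complex SNR $s$ is real SNR $2s$.

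The next lemma is a form of Costa's concavity of entropy power~\cite{Costa} and of the single crossing property of the MMSE~\cite{GWSV,BS}.

\begin{lemma}\label{lem:one}
For a signal, define $D_{n,i}(s)$ by writing the MMSE per symbol in slot $i$ as $D_{n,i}(s)/(1+s_iD_{n,i}(s))$.

(a) We have $0\le D_{n,i}\le\EE\|X_{1i}\|^2/n_i$, and $D_{n,i}$ is nonincreasing in every coordinate of $s$. For $d\ge0$, the $i$th partial derivative of $f_n(s)-\sum_i\frac{n_i}nC(s_id_i)$ has the sign of $D_{n,i}(s)-d_i$.

(b) If $L=1$, $\|X\|^2\le n(1+o(1))$ and the signal has profile $f$, then
\[
f(s)=\min_{0\le D\le1}[r(D)+C(sD)],\qquad\text{where}\quad r(D)=\sup_{s\ge0}[f(s)-C(sD)].
\]
The function $r$ is convex, nonincreasing and lower semicontinuous, with $r(0)=\sup f$ and $r(1)=0$.
\end{lemma}
\begin{pf}
Let $m$ be the MMSE per symbol in slot $i$. The upper bound in (a) comes from linear estimation. By~\eqref{eq:immse}, $\partial_if_n=n_im/n$. By~\eqref{eq:immse} and the Cauchy--Schwarz inequality, $\partial_im\le-m^2$. Hence $D_{n,i}=m/(1-s_im)$ is nonincreasing in $s_i$. It is nonincreasing in the other coordinates by data processing. This proves (a).

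By (a), $f_n(s)-C(sD_n(s_0))$ is largest at $s=s_0$. A limit point $D\in[0,1]$ of $D_n(s_0)$ therefore satisfies $r(D)=f(s_0)-C(s_0D)$, which gives the formula for $f$. Part (a) also gives $f\le C$, so $r(1)=0$. The other properties follow from the definition of $r$.
\end{pf}

\subsection{Proof of Theorem~\ref{thm:main}}
\noindent\emph{Proof of achievability.} Encode each layer by its own G-ptp code and send the sum. This code is isotropic. Receiver $j$ decodes its set $\cS$ jointly and treats the other layers as noise. By~\eqref{eq:mac} and the MAC coding theorem, $p_n\to0$ once all rates are multiplied by any factor less than $1$.

\smallskip
\noindent\emph{Proof of the converse.} We need the following addition formula, whose proof is given in Section~\ref{sec:add}.

\begin{lemma}\label{lem:add}
Let $L=1$. Let $(X_l,V_l)$ be finitely many independent signals with profiles $f_l(s)=\min_{D\ge0}[r_l(D)+C(sD)]$, where each $r_l:[0,\infty)\to[0,\infty]$ is lower semicontinuous and is infinite outside a bounded set. Let $U_l$ be Haar unitaries, independent of each other and of the signals. Then $\sum_lg_lU_lX_l$, with side information $(V_l,U_l)_l$, has profile
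\begin{equation}\label{eq:add}
f(s)=\min_{(D_l)}\Big[\sum_lr_l(D_l)+C\Big(s\sum_l|g_l|^2D_l\Big)\Big].
\end{equation}
\end{lemma}

Let $\cG$ be the event that all receivers decode correctly. Suppose it is not negligible, so that it is large along a subsequence. We show that $\Rv\in\C^*$.

By isotropy we may assume that transmitter $l$ sends $U_lX_l$, where $X_l=x_l(M_l)$ and $U_l$ is a fresh Haar unitary. We give the receivers $\cV=(\cB_l,U_l)_l$. If $\delta_n\to0$ slowly enough, $\cG$ remains large when intersected with the events $\|X_l\|^2\le n(1+\delta_n)$. Condition on those events. Then apply Lemma~\ref{lem:cond}(c) to the signals $(X_l,\cB_l)$ in turn, conditioning each time. Altogether we have conditioned on a large event $\bigcap_l\cE_l$, with $\cE_l$ determined by $(M_l,\cB_l)$.

We work under this conditioned law. The transmitters are still independent, the $U_l$ are still Haar, and $\cG$ is large. Signal $l$ now has a profile $f_l$, and $f_l\le R_l$ because its codebook has $\lceil e^{nR_l}\rceil$ words. Take $r_l$ from Lemma~\ref{lem:one}(b), and for $D\in[0,1]^{K+1}$ put
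\[
\Psi_j(D)=\sum_lr_l(D_l)+C\Big(\sum_lP_{jl}D_l\Big),\qquad \Phi_j=\min\Psi_j .
\]
Let $\Phi_j^-$ be the same minimum with transmitter $j$ omitted.

By~\eqref{eq:cond}, $\frac1n\log P(M_j|\cV)\to-R_j$ exponentially. By independence, $\log[p(Y_j|M_j,\cV)/p(Y_j|\cV)]$ is the information density of the whole received signal minus that of the interference. Lemma~\ref{lem:add} and Bayes' rule give
\begin{equation}\label{eq:post}
\tfrac1n\log P(M_j|Y_j,\cV)\to\Phi_j-\Phi_j^--R_j\quad\text{exponentially.}
\end{equation}
As in the converse of Verd\'u and Han~\cite{VH}, every decoder satisfies
\begin{equation}\label{eq:vh}
P\{\hat M_j=M_j,\ P(M_j|Y_j,\cV)\le e^{-n\delta}\}\le e^{-n\delta}.
\end{equation}
Since $\cG$ is large, it follows that $R_j+\Phi_j^-\le\Phi_j$. Let $D^j$ be a minimizer for $\Phi_j^-$, extended by $D^j_j=0$. Then
\[
\Phi_j\le\Psi_j(D^j)=r_j(0)+\Phi_j^-\le R_j+\Phi_j^-\le\Phi_j .
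\]
Thus $r_j(0)=R_j$, and $D^j$ minimizes $\Psi_j$.

We can now construct the layers. The $K$ points $D^j_l$, $j\ne l$, cut $[0,1]$ into $K+1$ intervals, possibly degenerate. To an interval $[a,b]$ assign a layer of transmitter $l$ with power fraction $b-a$ and rate $r_l(a)-r_l(b)$. These rates are nonnegative and sum to $R_l$.

For receiver $j$, let $\cS$ consist of the layers of each transmitter $l$ that lie in $[D_l^j,1]$. It contains all layers of transmitter $j$, and $P_j(\cS^c)=\sum_lP_{jl}D^j_l$. Take $\cT\subseteq\cS$, and let $p_l$ be the total length of its intervals from transmitter $l$. Sliding an interval to the left cannot reduce the drop of the convex function $r_l$ across it. Therefore
\[
R(\cT)\le\sum_l\big[r_l(D^j_l)-r_l(D^j_l+p_l)\big]\le C\big(P_j(\cS^c)+P_j(\cT)\big)-C\big(P_j(\cS^c)\big),
\]
where the second step is $\Psi_j(D^j)\le\Psi_j(D^j+p)$. This is~\eqref{eq:mac}, so $\Rv\in\C^*$. \hfill$\blacksquare$

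\smallskip
\noindent\emph{Remark:} Isotropy cannot be dropped when $K\ge2$. Suppose all gains are nonzero, and let $\kappa=\max_{j,l}\big|\log|g_{jl}|^2\big|$. Each $\Psi_j$ is within $\kappa$ of $\Psi(D)=\sum_lr_l(D_l)+C(Q\sum_lD_l)$, so $\Psi(D^j)\le\min\Psi+2\kappa$. The function $\Psi$ is submodular, and the coordinatewise minimum of the $D^j$ is $0$. Hence
\[
\textstyle\sum_lR_l=\Psi(0)\le\min\Psi+2\kappa(K+1)\le C((K+1)Q)+2\kappa(K+1).
\]
Isotropic codes thus have a single degree of freedom in total. Aligned codes have $(K+1)/2$ for almost all real gains~\cite{RIA}.

\subsection{Proof of Lemma~\ref{lem:add}}\label{sec:add}
Take $k=2$ and $L=1$. A diagonal $S$ observes the two vectors separately, while $S=s\one\one^T$ observes their sum. We connect these cases by a differential equation.

Let $\mathbb S$ be the set of real positive semidefinite matrices $S=\left(\begin{smallmatrix}s_1&t\\t&s_2\end{smallmatrix}\right)$ with $t\ge0$. The gradient of a function $F$ on $\mathbb S$ is the symmetric matrix $\Gamma$ with $dF=\tr(\Gamma\,dS)$, so that $\partial_tF=2\Gamma_{12}$. Call $F$ \emph{admissible} if it is continuous and concave, $0\le F\le\log\det(I+S)$, and at all interior points of differentiability
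\begin{enumerate}
\item[(i)] $0\preceq\Gamma(S)\preceq(I+S)^{-1}$;
\item[(ii)] $\Gamma(S')\preceq\Gamma(S)$ whenever $S'\succeq S$;
\item[(iii)] $\Gamma_{12}+t\det\Gamma=0$.
\end{enumerate}

\begin{fact}\label{f:pde}
If $(X,V)$ has profile $F$, then $F$ is concave and satisfies (iii). If also $\|X_1\|^2,\|X_2\|^2\le n$, then $F$ is admissible. The two vectors need not be independent.
\end{fact}
\begin{pf}
Let $\hat A=\EE[A|Y,V,U]$. By~\eqref{eq:immse}, $F_n$ is concave on Hermitian matrices, with gradient $\Gamma_n=\frac1n\EE(A-\hat A)^*(A-\hat A)$. Multiplying $U_2$ by a phase shows that $F$ depends on $S_{12}$ only through its modulus. So at an interior point of $\mathbb S$ where $F$ is differentiable, it is differentiable in all Hermitian directions, with real gradient $\Gamma$. By concavity, $\Gamma_n\to\Gamma$ there.

Data processing gives (ii). Under the norm bound, $\EE A^*A/n$ is diagonal and at most $I$. The estimator $YB(I+S)^{-1}$ then shows that $\Gamma_n\preceq(I+S)^{-1}$. This gives (i) and, by integration, the bound on $F$. It remains to prove (iii) at a point $S$ of differentiability.

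\emph{Step 1: concentration of overlaps.} This step adapts standard arguments from Bayesian inference; compare~\cite{Barbier}. Let $\Sigma$ be the real posterior covariance of $A$. Along $S+\lambda I$, the quantity $\EE\tr\Sigma\in[0,2n]$ has derivative $-2\EE\|\Sigma\|^2$. So $\EE\|\Sigma\|^2\le n^{3/2}$ for some $\lambda_n\in[0,n^{-1/2}]$. We work at $B=(S+\lambda_nI)^{1/2}$ and write $\approx$ when a difference tends to $0$ in probability.

Let $A^0=A$, and let $A^1,A^2$ be independent posterior samples. The three are i.i.d.\ given $(Y,V,U)$. Denote the average over the samples by $\langle\cdot\rangle$, and put
\[
\Theta^a=A^a-\hat A,\qquad \Omega^a=(\Theta^a)^*\Theta^a/n,\qquad \Delta=\Theta^1-\Theta^0,\qquad \Delta'=\Theta^2-\Theta^0 .
\]
If $W$ is conditionally independent of $\Theta^a$ given $(Y,V,U)$, each entry of $(\Theta^a)^*W$ has conditional second moment at most $2\|\Sigma\|\|W\|^2$. Hence $(\Theta^a)^*W/n\approx0$ for $W=\Theta^b$ with $b\ne a$, and for $W=Y-\hat AB=Z+\Theta^0B$. It follows that
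\begin{equation}\label{eq:ov}
\Delta^*\Delta/n\approx\Omega^0+\Omega^1,\qquad\Delta^*\Delta'/n\approx\Omega^0,\qquad\Delta^*Z/n\approx\Omega^0B .
\end{equation}
Let $T$ be Hermitian. Replacing $B$ by $B+\lambda T$ changes $H$ by $\lambda nh-\lambda^2\|\Delta T\|^2$, where
\[
h=\tfrac1n\big[2\re\tr(T\Delta^*Z)-\tr(\Delta^*\Delta(BT+TB))\big]\approx-\tr\big(\Omega^1(BT+TB)\big)
\]
by~\eqref{eq:ov}. For small fixed $\lambda$, \eqref{eq:psi} gives
\[
\tfrac1n\log\langle e^{\lambda nh}\rangle=\psi_n(B^2)-\psi_n((B+\lambda T)^2)+O(\lambda^2).
\]
The difference on the right converges in probability to $F(S)-F((S^{1/2}+\lambda T)^2)$. This equals $-\lambda\tr(\Gamma\tilde T)+o(\lambda)$, where $\tilde T=S^{1/2}T+TS^{1/2}$. The Chernoff bound, with both signs of $\lambda$, yields $h\approx-\tr(\Gamma\tilde T)$. Since $S$ is positive definite, $\tilde T$ ranges over all Hermitian matrices, so $\Omega^1\approx\Gamma$. The same holds for $\Omega^0$, which has the same law. With $\xi=(Z-\Delta B)B$ and $\xi'=(Z-\Delta'B)B$, we obtain
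\begin{equation}\label{eq:ov2}
\Delta^*\Delta/n\approx2\Gamma,\qquad\Delta^*\Delta'/n\approx\Gamma,\qquad\Delta^*\xi/n\approx-\Gamma S,\qquad\Delta^*\xi'/n\approx0 .
\end{equation}

\emph{Step 2: invariance of Haar measure.} The same device is used for sums of random matrices in~\cite{PaV}. Subscripts now denote columns. Let $J$ be skew-Hermitian, and replace $U_2$ by $e^{\eps J}U_2$ while holding $X,V,U_1,Z$ fixed. At $\eps=0$, the derivative of $\Delta_2$ is $J\Delta_2$ and that of $H$ is $2\re\xi_2^*J\Delta_2$. The expectation $\EE\langle\re\Delta_1^*J\Delta_2\rangle$ does not change. Therefore
\[
\EE\langle\re\Delta_1^*J^2\Delta_2\rangle+2\EE\big\langle\re(\Delta_1^*J\Delta_2)\,\re(\xi_2^*J\Delta_2-\xi_2'^*J\Delta_2')\big\rangle=0 .
\]
Sum over a real orthonormal basis of the skew-Hermitian matrices, using $\sum_JJ^2=-nI$ and
\[
2\sum_J\re(u^*Jv)\re(x^*Jy)=\re\big[(u^*x)(y^*v)-(u^*y)(x^*v)\big].
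\]
The result is
\begin{align*}
n\,\EE\langle\re\Delta_1^*\Delta_2\rangle=\re\EE\big\langle&(\Delta_1^*\xi_2)(\Delta_2^*\Delta_2)-(\Delta_1^*\Delta_2)(\xi_2^*\Delta_2)\\
&-(\Delta_1^*\xi_2')(\Delta_2'^*\Delta_2)+(\Delta_1^*\Delta_2')(\xi_2'^*\Delta_2)\big\rangle .
\end{align*}
After division by $n^2$, every term is $O(1+\|Z\|/\sqrt n)$ and hence uniformly integrable. By~\eqref{eq:ov2},
\[
2\Gamma_{12}=-2(\Gamma S)_{12}\Gamma_{22}+2\Gamma_{12}(\Gamma S)_{22}=-2t\det\Gamma ,
\]
which is (iii).
\end{pf}

\begin{fact}\label{f:hopf}
Let $r_1,r_2:[0,1]\to[0,\infty]$ be lower semicontinuous with minimum $0$. With $D=\diag(D_1,D_2)$, the function
\[
G(S)=\min_{0\le D_1,D_2\le1}\big[r_1(D_1)+r_2(D_2)+\log\det(I+DS)\big]
\]
is admissible.
\end{fact}
\begin{pf}
Call the bracket $g(D,S)$. When finite it is concave in $S$, with gradient $\Gamma_D(S)=(D^{-1}+S)^{-1}$, extended by continuity to singular $D$. This gradient satisfies (i)--(iii) and is nondecreasing in $D$. Wherever $G$ is differentiable, its gradient is $\Gamma_D(S)$ for every minimizer $D$. All requirements except (ii) follow.

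For (ii) we use the lattice argument of Topkis~\cite{Topkis}. The function $g$ is submodular in $D$, since $\partial_{D_1}\partial_{D_2}\log\det(I+DS)=-t^2/\det(I+DS)^2$. Let $D$ and $D'$ be minimizers at $S$ and $S'\succeq S$. Monotonicity of $\Gamma_D$ in $D$, followed by submodularity, gives
\[
g(D',S')-g(D\wedge D',S')\ge g(D',S)-g(D\wedge D',S)\ge g(D\vee D',S)-g(D,S)\ge0 .
\]
So $D\wedge D'$ is also a minimizer at $S'$, and $\Gamma_{D\wedge D'}(S')\preceq\Gamma_D(S)$.
\end{pf}

\begin{fact}\label{f:unique}
Two admissible functions that agree at $t=0$ agree on $\mathbb S$.
\end{fact}
\begin{pf}
Call them $F$ and $G$. By symmetry it suffices to show $F\le G$. We first smooth $F$. Let $\zeta_1,\zeta_2,\zeta_3$ be independent and uniform on $[0,1]$, and put
\[
\Xi=\diag(\zeta_1,\zeta_2)+\zeta_3\one\one^T,\qquad F^\eps(S)=\EE F(S+\eps\Xi).
\]
By (i), $F$ is Lipschitz and $|F^\eps-F|\le4\eps$. Since $\Xi$ has a density, $F^\eps$ is continuously differentiable in the interior. Its gradient is $\Gamma^\eps=\EE N$, where $N=\Gamma(S+\eps\Xi)$. It satisfies (i), and $\Gamma^\eps_{12}\le0$ by (i) and (iii).

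We claim that $\det\EE N\le\EE\det N$. On symmetric $2\times2$ matrices the determinant is a quadratic form, and it is nonnegative on semidefinite matrices of either sign. So if $W(\zeta)$ is monotone in a scalar $\zeta$, and $\zeta'$ is an independent copy of $\zeta$, then
\[
\EE\det W-\det\EE W=\tfrac12\EE\det\big(W(\zeta)-W(\zeta')\big)\ge0 .
\]
By (ii), $N$ and its partial averages are monotone in each $\zeta_i$, outside null sets. Averaging one variable at a time, as in the proof of Harris's inequality, proves the claim. Together with (iii) at $S+\eps\Xi$, it gives
\begin{equation}\label{eq:sub}
\Gamma^\eps_{12}+t\det\Gamma^\eps\le\EE[N_{12}+t\det N]=-\eps\,\EE[\zeta_3\det N]\le0 .
\end{equation}

Next let $\chi(x)=(\log\min\{x,1\})^2$ and $p(S)=t+s_1+s_2+\chi(\det S)$. For $\eta>0$, the function $F^\eps-G-\eta p$ tends to $-\infty$ as $S\to\infty$ or $\det S\to0$. So it attains its maximum on $\{S\in\mathbb S:\det S>0\}$.

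Suppose $t>0$ at the maximizer. There the concave function $G$ is touched from below by a differentiable function, so it is differentiable, with gradient $\tilde\Gamma=\Gamma^\eps-\eta\nabla p$. Let $\bar\Gamma=(\Gamma^\eps+\tilde\Gamma)/2$. Subtracting (iii) for $G$ from~\eqref{eq:sub} gives $\mathcal Lp\le0$, where
\[
\mathcal L=(\tfrac12-t\bar\Gamma_{12})\partial_t+t\bar\Gamma_{22}\partial_{s_1}+t\bar\Gamma_{11}\partial_{s_2}.
\]
Since $\bar\Gamma\succeq0$ and $\bar\Gamma_{12}\le0$, we have $\mathcal L(t+s_1+s_2)\ge\frac12$. Moreover, $\mathcal L\det S=t(\tr(S\bar\Gamma)-1)$. When $\det S\le1$ this is nonpositive, because (i) gives
\[
\tr(S\bar\Gamma)\le\tr\big(S(I+S)^{-1}\big)=\frac{\tr S+2\det S}{1+\tr S+\det S}\le1 .
\]
As $\chi'\le0$, and $\chi'=0$ on $[1,\infty)$, we get $\mathcal Lp\ge\frac12$, a contradiction.

The maximum is therefore attained at $t=0$, where it is at most $4\eps$. Letting $\eps,\eta\to0$ gives $F\le G$ where $\det S>0$, and then everywhere by continuity.
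\end{pf}

\begin{pf}[Proof of Lemma~\ref{lem:add}]
Signals with $g_l=0$ can be omitted, since $\min r_l=f_l(0)=0$. The case of one signal is immediate. For two, absorb the gains and rescale so that $\|X_l\|^2\le n$ and $r_l=\infty$ outside $[0,1]$. Take $V=(V_1,V_2)$ and $G$ as in Fact~\ref{f:hopf}. By independence, $\psi_n(S)\to f_1(s_1)+f_2(s_2)=G(S)$ exponentially for diagonal $S$.

Suppose that for some $S\in\mathbb S$ and $\delta>0$ the event $\cG=\{|\psi_n(S)-G(S)|>\delta\}$ is large along a subsequence. Take $\cE$ from Lemma~\ref{lem:cond}(c). The conditioned law has a profile $F$, which is admissible by Fact~\ref{f:pde}. It agrees with $G$ at $t=0$ by Lemma~\ref{lem:cond}(a), and so on $\mathbb S$ by Facts~\ref{f:hopf} and~\ref{f:unique}. Lemma~\ref{lem:cond}(a) now shows that $\cE\cap\cG$ is negligible, a contradiction. Hence $\psi_n(S)\to G(S)$ exponentially on $\mathbb S$. Taking $S=s\one\one^T$ gives~\eqref{eq:add}.

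For more signals, use induction. The sum of all but the last has a profile of the required form, with $r(D)=\min\{\sum_lr_l(D_l):\sum_l|g_l|^2D_l=D\}$. Multiplying its rotations on the left by one further Haar unitary does not change their joint law, so the case of two signals applies.
\end{pf}

\section{Capacity Region with Point-to-Point-Capacity-Achieving Codes}
Following~\cite{BET}, a sequence of deterministic codebooks of rate $R$, with codeword energies at most $nQ$, is \emph{ptp-capacity-achieving} if its error probability vanishes on each Gaussian point-to-point channel whose capacity exceeds $R$. For $K\ge2$ such codes can achieve rates outside $\C$~\cite{BET,BPT}. We show that they do so only in exceptional orientations, and that they attain all of $\C$ with no multiple access hypothesis.

\begin{theorem}\label{thm:ptp}
Let each transmitter $l\in[0:K]$ use any ptp-capacity-achieving code of rate $R_l$, multiplied by an independent Haar unitary. If $\Rv\notin\C$, then $p_n\to1$. If $\Rv\in\C$, there are subcodes of rates $R_l-o(1)$ for which $p_n\to0$.
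\end{theorem}
\begin{pf}
Consider one such code and let $C(s^*)=R$. We claim that $\psi_n(s)\to\min\{R,C(s)\}$ in probability. For $s>s^*$ this follows from decodability and~\eqref{eq:vh}, since $\psi_n(s)=\frac1n\log(\lceil e^{nR}\rceil P(M|Y))$. Equicontinuity then gives $f_n(s^*)\to C(s^*)$. By Lemma~\ref{lem:one}(a), $C-f_n$ is nonnegative and nondecreasing, so $f_n(s)\to C(s)$ for $s\le s^*$. If $q$ is the $\CN(0,(1+s)I)$ density, then $p(Y)\ge e^{-n\delta}q(Y)$ except with probability at most $e^{-n\delta}$. Hence $\psi_n(s)\le C(s)+2\delta$ with probability tending to $1$. With convergence of the mean and uniform integrability, this proves the claim.

By equicontinuity, $\varphi_n$ converges to $\min\{R,C\}$ locally uniformly in probability. By Lemma~\ref{lem:cond}(b), we can condition each transmitter on an event of probability $1-o(1)$ so that its profile is $\min\{R_l,C(s)\}$. Apply Lemma~\ref{lem:add} with $r_l(0)=R_l$, $r_l(1)=0$ and $r_l=\infty$ elsewhere. Then~\eqref{eq:post} holds with limit
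\begin{equation}\label{eq:gap}
\min_{\cS}\Psi_j(\cS)-\min_{\cS\ni j}\Psi_j(\cS),\qquad\text{where}\quad\Psi_j(\cS)=R(\cS)+C(P_j(\cS^c))
\end{equation}
and $\cS\subseteq[0:K]$.

Condition~\eqref{eq:mac} says that $\cS$ minimizes $\Psi_j$ among its own subsets. So receiver $j$ is satisfied if~\eqref{eq:gap} is zero. Conversely, suppose $\cS\ni j$ obeys~\eqref{eq:mac} and $\cS'$ is a global minimizer. Submodularity gives $\Psi_j(\cS\cup\cS')\le\Psi_j(\cS')+\Psi_j(\cS)-\Psi_j(\cS\cap\cS')\le\Psi_j(\cS')$, so~\eqref{eq:gap} is zero.

If $\Rv\notin\C$, the limit is thus negative for some $j$, and~\eqref{eq:vh} gives $p_n\to1$. If $\Rv\in\C$, it is zero for all $j$. Then for some $\eps_n\to0$ with $n\eps_n\to\infty$, the messages of posterior probability at least $e^{-n\eps_n}$ form a list that contains $M_j$ with probability $1-o(1)$. The list has at most $e^{n\eps_n}$ entries. Form subcodes by drawing $\lceil e^{n(R_l-2\eps_n)}\rceil$ messages from each code, independently and uniformly. The law of the transmitted words is unchanged, and another drawn message falls in the list with probability at most $e^{-n\eps_n}$. Hence $p_n\to0$ for some choice of subcodes.
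\end{pf}

\section{Capacity Region with Time Sharing and Power Control}\label{sec:slots}
Now let the transmitters agree on a fixed number $L$ of slots. A code is \emph{slotwise isotropic} if its codebooks are independent and each is invariant in law under unitary maps that act separately on the slots. The power constraint applies to the whole block, and coding across slots is arbitrary. The gains may depend on the slot.

We first take $K=1$ and write $l=1-j$. Operations on vectors in $\mathbb R^L$ are coordinatewise, and $\bar C(x)=\sum_i\tau_iC(x_i)$. Let $a_j=(|g_{jj,i}|^2)_i$ and $b_j=(|g_{lj,i}|^2)_i$. The Gaussian Han--Kobayashi region $\C_{\rm HK}$, in the form of~\cite{CMGE}, is the set of $(R_0,R_1)$ for which there are total powers $q_j$ with $\sum_i\tau_iq_{ji}\le Q$, private powers $0\le d_j\le q_j$, and common rates $0\le\rho_j\le R_j$ such that, for $j=0,1$ and $N_j=1+b_ld_l$,
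\begin{align}
R_j-\rho_j&\le\bar C(a_jd_j/N_j),&R_j&\le\bar C(a_jq_j/N_j),\label{eq:hk1}\\
R_j-\rho_j+\rho_l&\le\bar C\Big(\frac{a_jd_j+b_l(q_l-d_l)}{N_j}\Big),&R_j+\rho_l&\le\bar C\Big(\frac{a_jq_j+b_l(q_l-d_l)}{N_j}\Big).\label{eq:hk2}
\end{align}

\begin{theorem}\label{thm:hk}
For two pairs, any slots and any gains, the capacity region with slotwise isotropic codes is $\C_{\rm HK}$. Outside it, $1-p_n$ decays exponentially.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:hk}}
\noindent\emph{Proof of achievability.} The superposition ensemble of~\cite{CMGE} achieves~\eqref{eq:hk1}--\eqref{eq:hk2} with Gaussian cloud centers and increments of slot variances $q_j-d_j$ and $d_j$. It is slotwise isotropic.

\smallskip
\noindent\emph{Proof of the converse.} Suppose that correct decoding is a large event. Insert rotations and condition each transmitter as in Section~\ref{sec:main}. This gives profiles $f_j\le R_j$ and limiting slot powers $q_j$ that meet the power constraint. Lemma~\ref{lem:one}(a) gives $f_j(s)\le\bar C(sq_j)$.

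Apply Lemma~\ref{lem:cond}(c) once more, to the pair $(X_0,X_1)$ with $V=(\cB_0,\cB_1)$, obtaining an event $\cE$ and a profile $F$. Let $\Phi_j$ be the value of $F$ at the rank-one matrices that describe receiver $j$. Given $\cE$, the left side of~\eqref{eq:post}, computed before this last conditioning, tends exponentially to $\Phi_j-f_l(b_l)-R_j$. So~\eqref{eq:vh} yields
\begin{equation}\label{eq:dec}
R_j+f_l(b_l)\le\Phi_j .
\end{equation}
From now on we condition on $\cE$. By Lemma~\ref{lem:cond}(a), $X_j$ still has profile $f_j$, whether its side information is $V$ or $(V,X_l)$. Let $D_{j,n}(s)$ be the vector of Lemma~\ref{lem:one} for the latter choice. Pass to a subsequence along which $D_{j,n}(b_j)\to\delta_j\le q_j$ for $j=0,1$. The following bounds are proved in the next subsection.

\begin{lemma}\label{lem:two}
Let $w=a_j/(1+b_lq_l)$ and $v=a_j/(1+b_l\delta_l)$, so that $w\le v$. Then
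\[
\Phi_j\le f_j(w)+\bar C(b_lq_l),\qquad\Phi_j\le f_j(v)+f_l(b_l).
\]
\end{lemma}

We claim that there is a vector $0\le d_j\le\delta_j$ for which $u(s)=f_j(s)-\bar C(sd_j)$ satisfies
\begin{equation}\label{eq:u}
u(0),\ u(w),\ u(v)\le u(b_j).
\end{equation}
It suffices to find one at each $n$, with $f_{j,n}$, weights $n_i/n$ and the bound $D_{j,n}(b_j)$, and to take a limit point. Write $b=b_j$, $D=D_{j,n}$ and $z=b\vee w$, and choose
\[
d_i=\begin{cases}D_i(b)&\text{if }b_i\le w_i\quad\text{(type I)},\\ D_i(z)&\text{if }w_i<b_i\le v_i\quad\text{(type II)},\\ 0&\text{if }v_i<b_i\quad\text{(type III)}.\end{cases}
\]
Then $d\le D(b)$. By Lemma~\ref{lem:one}(a), $u$ does not increase along any of the following segments.
\begin{itemize}
\item From $b$ down to $0$: here $D(s)\ge D(b)\ge d$.
\item From $b$ up to $z$: only type I coordinates move, and $D_i(s)\le D_i(b)=d_i$.
\item From $z$ down to $w$: only types II and III move, and $D_i(s)\ge D_i(z)\ge d_i$.
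\item From $z$ up to $b\vee v$: only types I and II move, and $D_i(s)\le D_i(z)\le d_i$.
\item From $b\vee v$ down to $v$: only type III moves, and $d_i=0$.
\end{itemize}
This proves~\eqref{eq:u}.

Set $\rho_j=u(b_j)$, which lies in $[0,R_j]$ since $u(0)=0$. For $s\in\{w,v\}$ we now have
\[
f_j(s)\le\min\{\rho_j+\bar C(sd_j),\ \bar C(sq_j)\}.
\]
By~\eqref{eq:dec} and the second bound of Lemma~\ref{lem:two}, $R_j\le f_j(v)$. Since $d_l\le\delta_l$, we have $v\le a_j/N_j$, and~\eqref{eq:hk1} follows. Since $f_l(b_l)=\rho_l+\bar C(b_ld_l)$, the first bound gives $R_j+\rho_l\le f_j(w)+\bar C(b_lq_l)-\bar C(b_ld_l)$, and~\eqref{eq:hk2} follows. \hfill$\blacksquare$

\subsection{Proof of Lemma~\ref{lem:two}}
Let $W$ be the noiseless signal at receiver $j$. Removing the conditioning on $U_l$ can only increase the output entropy, so $n\Phi_j\le I(W;W+Z|V,U_j)+o(n)$. Given $(X_0,X_1,V,U_j)$, the vector $U_lX_l$ is uniform on a product of spheres whose powers tend uniformly to $q_l$. We can therefore couple it with a Gaussian vector of slot variances $q_l$, independent of $(X_0,X_1,V,U_j,Z)$, at mean square distance $o(n)$. Let $W'$ be $W$ with this replacement. Then
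\[
I(W';W'+Z|V,U_j)=n\big[f_j(w)+\bar C(b_lq_l)\big]+o(n).
\]
The two mutual informations differ by $o(n)$, an instance of the Wasserstein continuity of entropy~\cite{PW}. Indeed, let $W_\theta=W+\theta(W'-W)$, and let $\hat W_\theta$ be its mean given $(W_\theta+Z,V,U_j)$. By~\eqref{eq:immse}, the mutual information has derivative $2\re\EE(W_\theta-\hat W_\theta)^*(W'-W)$ in $\theta$. This is $o(n)$ because $\EE\|W_\theta-\hat W_\theta\|^2\le n$. The first bound follows.

For the second, order the vectors as $(X_j,X_l)$. We make the matrices $S_i$ diagonal one at a time, keeping their second diagonal entries equal to $b_{li}$. Fix a slot $i$ and add the rotations and observations of the other slots to $V$. By the chain rule, the resulting one-slot model has profile $(F(S)-F(S|_{S_i=0}))/\tau_i$. By Fact~\ref{f:pde}, its gradient $\Gamma$ satisfies (iii).

Write $a=a_{ji}$, $b=b_{li}$ and $m=\delta_{li}/(1+b\delta_{li})$. If $X_j$ is revealed, what remains is an observation of $X_l$ at SNRs given by the second diagonal entries. So for $s_2\le b$, data processing gives $\Gamma\succeq\diag(0,m)$, and hence $\det\Gamma\ge m\Gamma_{11}$. Consider the curves
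\[
S_i(t)=\begin{pmatrix}\sigma+mt^2&t\\t&s_2\end{pmatrix}.
\]
At interior points of differentiability with $s_2\le b$, the derivative of the profile along such a curve is
\[
2tm\Gamma_{11}+2\Gamma_{12}=2t(m\Gamma_{11}-\det\Gamma)\le0 .
\]
The curve with $\sigma=a(1-mb)$ and $s_2=b$ has determinant $(1-mb)(ab-t^2)$, so it is interior for $0<t<\sqrt{ab}$. By Fubini's theorem, the concave function $F$ is differentiable almost everywhere on almost every nearby interior arc with $s_2<b$. It is therefore nonincreasing on those arcs, and by continuity on the curve itself.

At $t=\sqrt{ab}$ the curve gives the matrix of receiver $j$. At $t=0$ it gives $\diag(v_i,b)$. If $ab=0$ these two matrices coincide. After all slots are treated, $F$ has not decreased, and it equals $f_j(v)+f_l(b_l)$ by Lemma~\ref{lem:cond}(a). \hfill$\blacksquare$

\subsection{More than Two Pairs}
Theorems~\ref{thm:main} and~\ref{thm:hk} suggest that Gaussian layers might be optimal for any number of pairs and slots. This is false when the gains depend on the slot, because coding across slots allows network coding~\cite{ACLY}. By a \emph{layered scheme} we mean any finite split into layers, with powers varying over any finite subdivision of the slots, that satisfies every receiver when the right side of~\eqref{eq:mac} is averaged over time.

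\begin{proposition}
There is a channel with $13$ pairs and $6$ slots on which, for large $Q$, slotwise isotropic codes achieve a rate tuple that no layered scheme achieves.
\end{proposition}
\begin{pf}
Index six equal slots by the edges of the complete graph on four vertices. Receiver $0$ hears transmitter $0$ in all slots. For each triangle $T$ and edge $e\in T$ there is a pair $(T,e)$. Its receiver hears transmitter $0$ in the slots of $T$, and its own transmitter in slot $e$. These gains are $1$ and all others are $0$. Measure rates in units of $\frac16\log Q$, and let $Q\to\infty$.

Let transmitter $0$ hold three elements $m_1,m_2,m_3$ of a cyclic group, and put $m_4=0$. In slot $\{u,v\}$, $u<v$, it sends $m_u-m_v$ with a separate G-ptp code. Receiver $(T,e)$ decodes the other two edges of $T$, computes the codeword on $e$ and cancels it. Thus $R_0=3-o(1)$ is achievable with all other rates $1-o(1)$.

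Now take a layered scheme whose other rates are $1-o(1)$. For a set $\cT$ of layers of transmitter $0$, let $N_e(\cT)$ be the average over slot $e$ of $C(\text{power of }\cT)/\log Q$. This function is monotone, subadditive and at most $1+o(1)$. Let $\cS$ be the set of layers of transmitter $0$ decoded by receiver $(T,e)$. Apply~\eqref{eq:mac} to $\cT\subseteq\cS$ together with that receiver's own layers, and use Jensen's inequality in slot $e$. This gives
\begin{equation}\label{eq:ex}
R(\cT)+N_e(\cS^c)\le\sum_{e'\in T\setminus\{e\}}\big[N_{e'}(\cT\cup\cS^c)-N_{e'}(\cS^c)\big]+o(1).
\end{equation}
In particular, $N_e(\cS^c)=o(1)$.

Say that a layer \emph{occupies} $e$ if both receivers of the form $(T,e)$ decode it. The layers that do not occupy $e$ have $N_e=o(1)$. So those that occupy no edge have total rate $o(1)$, by the constraint at receiver $0$. By~\eqref{eq:ex}, so do those that occupy exactly one edge of some triangle. Discard both kinds. Each remaining layer occupies at least two edges and so meets at least three triangles.

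Fix $T=\{e,e',e''\}$, with $\cS$ as above. By~\eqref{eq:ex}, $R(\cS)\le2-N_{e''}(\cS^c)+o(1)$. The remaining layers in $\cS^c$ that meet $T$ must occupy $e'$. By~\eqref{eq:ex} for receiver $(T,e')$, their total rate is at most $N_{e''}(\cS^c)+o(1)$. So each triangle meets layers of total rate at most $2+o(1)$. Summing over the four triangles gives $R_0\le8/3+o(1)$.
\end{pf}

\section{Conclusion}
When codebooks are oriented independently, their internal structure gives no rate advantage over layers of Gaussian point-to-point codes, for any number of pairs. Any codebooks with rates outside $\C^*$ can work only in an exponentially small fraction of their relative orientations.

We have not determined the unrestricted capacity region. For three or more pairs it can be strictly larger than $\C^*$. For two pairs, the question is whether Theorem~\ref{thm:hk} holds without isotropy, which our proof needs in Lemma~\ref{lem:two}. The preprints~\cite{Khandani,Cioffi} assert that Gaussian signaling is optimal without restriction; we have not verified these claims and do not use them. We also leave open the slotted problem with many pairs and constant gains, and whether simpler scramblers can replace Haar rotations in Theorem~\ref{thm:ptp}.

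\end{document}
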